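\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

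\title[The mean-field limit of a Hamiltonian particle system]{The Mean-Field Limit of a Hamiltonian Particle System for the Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Hochgerner's Hamiltonian system of $N$ interacting particles converges to the incompressible Navier-Stokes equation on the torus. This holds in every dimension and for as long as the Navier-Stokes solution is regular. The rate is $N^{-1/2}$ in $C^{1,\beta}$ and the fluctuations are Gaussian. In dimension three and higher the convergence is not uniform in time: the particles follow a bounded global solution for a time of order $\log N$, and no longer.
\end{abstract}

\maketitle

\section*{Introduction}

Hochgerner \cite{H18} has proposed a derivation of the Navier-Stokes equation
\begin{equation}\label{e:nse}\tag{NS}
 \partial_t u=-P\nabla_u u+\eta\Delta u,\qquad \dv u=0,\qquad u(0)=u_0
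\end{equation}
on the $n$-torus from a stochastic Hamiltonian system. Here $\eta>0$ is the viscosity and $P$ is the Leray-Hodge projection. The derivation has two steps.
\begin{enumerate}[\upshape (1)]
\item From particles to the mean field. Each of $N$ particles is a volume preserving diffeomorphism $g^i$ with a momentum $\xi^i$. It is transported by the empirical mean $u^N=\frac1N\sum_i\xi^i$ and by its own noise. As $N\to\infty$, the empirical mean should become an expectation.
\item From the mean field to the fluid. The main theorem of \cite{H18}, Theorem~3.4, says that the expectation of a strong solution of the limiting mean field equation solves \eqref{e:nse}, and it gives a converse.
\end{enumerate}
The first step is an assumption in \cite{H18}, and so is the existence of the strong solutions in the second. For smoother noise the mean field equation was solved by Drivas, Holm and Leahy \cite{DHL20}. Concerning the first step, the closest result known to us is that of Iyer and Mattingly \cite{IM08} for spatially constant noise. They obtain convergence in $L^2$ for $n=2$. For $n=3$ they obtain it for short times, or under a priori bounds on the particles.

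We carry out both steps unconditionally. We allow every $n\ge2$, every noise exponent $s>1+n/2$ admitted in \cite{H18}, and data of class $C^{1,a}$ with $a>0$ arbitrarily small. Let $T^*$ be the maximal time of regularity for \eqref{e:nse}. The results are the following.
\begin{enumerate}[\upshape (a)]
\item The mean field equation has a solution on $[0,T]$ if and only if $T<T^*$. For every such $T$ the particle system exists on $[0,T]$ and converges to this solution, outside an event of probability at most $e^{-c(\log N)^2}$. The error $u^N-u$ is of order $N^{-1/2}$ in $C([0,T],C^{1,\beta})$. A central limit theorem shows that the rate is optimal (Theorem~\ref{thm:main}).
\item Let $n\ge3$ and let $u_0$ be non-constant. With the noise of \cite{H18}, the particle system leaves every bounded set of the energy class, or blows up, by the time $\frac{1+\eps}{2\lambda}\log N$, with probability tending to one. The constant $\lambda$ is explicit (Theorem~\ref{thm:energy}). A bounded global solution of \eqref{e:nse} is therefore approximated for a time of exact order $\log N$ (Corollary~\ref{cor:horizon}).
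\item In the same situation, the exponent $(\log N)^2$ in (a) is optimal (Theorem~\ref{thm:prob}).
\end{enumerate}

The difficulty in (a) is that an individual particle solves an inviscid equation, and gains no regularity. The empirical mean does feel the viscosity, but it is driven by a noise that has one derivative less than the particles. We work in a space in which parabolic maximal regularity returns exactly this derivative, while the noise has size $N^{-1/2}$. The mechanism behind (b) and (c) is the stretching of vorticity by the noise.

\subsubsection*{Description of contents}
Section~\ref{sec:prel} fixes the noise, the function spaces and the equations. Section~\ref{sec:lin} studies one particle in a given random drift. Section~\ref{sec:ips} constructs the interacting particle system (IPS). Section~\ref{sec:main} proves the main theorem. It also explains why the Sobolev phase space of \cite{H18} has to be replaced. Section~\ref{sec:energy} contains (b) and (c). Section~\ref{sec:comp} relates the results and methods to earlier work, and Section~\ref{sec:conc} lists what is settled and what is not.

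\section{Preliminaries: noise, phase space and equations}\label{sec:prel}

We work on a filtered probability space with measure $\PP$, under the usual conditions. It carries independent real Brownian motions $W^{\alpha,i}$, $i\ge1$. Constants $C,c>0$ may depend on $n$, $\eta$, the noise, $u_0$ and the exponents of the function spaces. They never depend on $N$.

\subsection{Notation}
Let $M=\R^n/(2\pi\Z)^n$, $n\ge2$, with total volume normalized to one. We write $\|\cdot\|_p$ for the $L^p(M)$ norm and $\iip{\cdot}{\cdot}$ for the $L^2$ product. Matrices carry the Frobenius product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$. A vector field $\xi$ has the Jacobian $D\xi=(\partial_l\xi_j)_{jl}$ and the vorticity $\om=D\xi-D\xi^\top$. Decorations of $\xi$ are passed on to $\om$. If $\dv\xi=0$ then $\|\om\|_2^2=2\|D\xi\|_2^2$. Set
\[
 \A_v\xi:=P(\nabla_v\xi+Dv^\top\xi)=P(\om v).
\]
This is $-\mathrm{ad}^\top(v).\xi$ in the notation of \cite{H18}. Note that $\A_uu=P\nabla_uu$.

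\subsection{The noise}
Let $\Z^n_+$ contain one element of each pair $\pm k$ in $\Z^n\setminus\{0\}$. Fix $a\in(0,1)$ and weights $\theta_k\ge0$, depending only on $|k|$, such that
\begin{equation}\label{e:theta}
 \sum_{k\in\Z^n_+}\theta_k^2|k|^{2+2a}<\infty .
\end{equation}
The family $(X_\alpha)$ consists of the constant unit fields $e_1,\dots,e_n$ and the fields
\[
 \theta_k\cos\ip{k}{x}\,\ee,\qquad \theta_k\sin\ip{k}{x}\,\ee ,
\]
where $k\in\Z^n_+$ and $\ee$ runs through an orthonormal basis of $k^\perp$. Put
\[
 \sigma_\alpha=\nu X_\alpha,\qquad \nu^2=2\eta\Big(1+\tfrac{n-1}{n}\sum_{k\in\Z^n_+}\theta_k^2\Big)^{-1}.
\]
Throughout, $u_0\in C^{1,a}$ is divergence free.

The setting of \cite{H18} is $\theta_k=|k|^{-s}$ and $u_0\in H^s$ with $s>1+n/2$. It is covered by any $a<\min(1,s-1-n/2)$. The choice $\theta\equiv0$ gives the system of \cite{IM08}.

Write $\hat k=k/|k|$ and $P_k=I-\hat k\hat k^\top$. By the symmetry of the lattice,
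\begin{equation}\label{e:shell}
 \text{the average of $\hat k\hat k^\top$ over each shell $\{|k|=\mathrm{const}\}$ is $I/n$.}
\end{equation}
Adding the sine and cosine contributions, we obtain
\begin{equation}\label{e:noise1}
 \sum_\alpha\sigma_\alpha\sigma_\alpha^\top=2\eta I,\qquad
 \sum_\alpha\sigma_\alpha^j\,\partial_l\sigma_\alpha^m=0,\qquad
 \sum_\alpha\|\sigma_\alpha\|_{C^{1,a}}^2<\infty .
\end{equation}
Each $D\sigma_\alpha(x)$ is a multiple of a matrix $\ee k^\top$ with $\ee\perp k$. Hence, for antisymmetric $\Om$,
\begin{equation}\label{e:noise2}
 \operatorname{Tr}D\sigma_\alpha=0,\qquad (D\sigma_\alpha)^2=0,\qquad D\sigma_\alpha^\top\,\Om\,D\sigma_\alpha=0 .
\end{equation}

\subsection{Function spaces}
A pair $(\gamma,p)$ is \emph{admissible} if $p$ is an even integer and $(n+2)/p<\gamma<a$. Let $\rho(z)^2=\sum_j(2-2\cos z_j)$, so that $\rho$ is comparable to the distance from $0$ in $M$. The Sobolev-Slobodeckij space $W^{\gamma,p}=B^\gamma_{p,p}$ has the norm
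\[
 \|f\|_{\gamma,p}^p=\|f\|_p^p+[f]^p,\qquad [f]^p=\iint\frac{|f(x)-f(y)|^p}{\rho(x-y)^{n+\gamma p}}\,dx\,dy .
\]
It is a uniformly convex space and an algebra, and $C^{0,\gamma'}\subset W^{\gamma,p}\subset C^{0,\gamma-n/p}$ for $\gamma'>\gamma$. Let $V$ be the space of divergence free fields in $B^{1+\gamma}_{p,p}$. By Calder\'on-Zygmund theory, $\|\xi\|_V$ is equivalent to $|\int_M\xi|+\|\om\|_{\gamma,p}$. Moreover,
\begin{equation}\label{e:embed}
 V\subset B^{1+\gamma-2/p}_{p,p}\subset C^{1,\beta}\qquad\text{for } 0<\beta\le\gamma-(n+2)/p .
\end{equation}
Every $\beta<a$ occurs here for some admissible pair. See \cite{ST87} for these facts.

We use the classical theory of \eqref{e:nse} in the following form \cite{LR16,Tem95}. There is a unique maximal solution $u\in C([0,T^*),C^1)$. It is bounded in $C^{1,a}$ on compact time intervals, hence continuous in $V$. If $T^*<\infty$ then $\|u_t\|_\infty\to\infty$ as $t\to T^*$. If $T^*=\infty$ and $u$ is bounded, then it is bounded in $C^{1,a}$. For $n\le3$, a global solution is bounded and $\|Du_t\|_\infty$ decays exponentially. For $n=2$ we have $T^*=\infty$.

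\subsection{The equations}
Given a predictable divergence free drift $b$ and independent Brownian motions $W^\alpha$, consider
\begin{align}
 dg_t&=b_t(g_t)\,dt+\sum_\alpha\sigma_\alpha(g_t)\,dW^\alpha_t, & g_0&=\mathrm{id},\label{e:flow}\\
 d\xi_t&=(\eta\Delta\xi_t-\A_{b_t}\xi_t)\,dt-\sum_\alpha\A_{\sigma_\alpha}\xi_t\,dW^\alpha_t, & \xi_0&=u_0 .\label{e:lin}
\end{align}
These are the It\^o forms of the Stratonovich Hamiltonian equations, see \cite[Sections~3.2 and 5.1]{H18}.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{e:lin} is an adapted process with continuous paths in the divergence free $C^1$ fields, such that \eqref{e:lin} holds in $H^{-1}$. It may be defined only up to a stopping time.
\begin{enumerate}[\upshape (1)]
\item The \emph{IPS} is the system for $(\xi^1,\dots,\xi^N)$ in which $\xi^i$ solves \eqref{e:lin} with $W^\alpha=W^{\alpha,i}$ and $b=u^N:=\frac1N\sum_j\xi^j$.
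\item A solution of the \emph{mean field equation} on $[0,T]$ is a solution of \eqref{e:lin} with $E\sup_{t\le T}\|\xi_t\|_{C^1}<\infty$ and $b_t=E[\xi_t]$.
\end{enumerate}
In both cases the configuration is recovered from \eqref{e:flow}.
\end{definition}

Averaging the IPS over $i$ gives
\begin{equation}\label{e:uN}
 du^N=(\eta\Delta u^N-P\nabla_{u^N}u^N)\,dt-\frac1N\sum_{\alpha,i}P(\om^i\sigma_\alpha)\,dW^{\alpha,i}.
\end{equation}

\subsection{A stochastic Gronwall inequality}
The letter $\m$ denotes a continuous martingale with $\m_0=0$ and $d\langle\m\rangle\le C\,dt$. It may change from line to line. With $\m^*_t=\sup_{r\le t}|\m_r|$, Doob's inequality gives
\begin{equation}\label{e:expm}
 \|e^{\m_T^*}\|_{L^q(\PP)}\le Ce^{CqT},\qquad q\ge1 .
\end{equation}
Suppose that $Z\ge0$ and $dZ=A\,dt+Z\,d\m$. Then $Z_t\exp(-\m_t+\frac12\langle\m\rangle_t)$ is absolutely continuous, with derivative $A_t\exp(-\m_t+\frac12\langle\m\rangle_t)$. For $h,f\ge0$, the ordinary Gronwall lemma therefore gives
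\begin{align}
 A\le hZ\quad&\Longrightarrow\quad Z_t\le Z_0\exp\Big(\int_0^th\,dr+\m^*_t\Big),\label{e:gr1}\\
 A\le 2hZ+2f\sqrt Z,\ Z_0=0\quad&\Longrightarrow\quad \sqrt{Z_t}\le\exp\Big(\int_0^th\,dr+\m^*_t\Big)\int_0^tf\,dr .\label{e:gr2}
\end{align}

\section{One particle in a random drift}\label{sec:lin}

In this section the constants do not depend on $b$, $T$ or $q$.

\subsection{Stability}

\begin{lemma}\label{lem:stab}
Let $b,\tilde b$ have locally bounded paths in $C^1$. Let $\xi,\tilde\xi$ be corresponding solutions of \eqref{e:lin} with the same Brownian motions. Then, as long as both are defined,
\[
 \|\xi_t-\tilde\xi_t\|_2\le\exp\Big(C\int_0^t(1+\|Db\|_\infty)\,dr+\m_t^*\Big)\int_0^t\|\tilde\om\|_\infty\|b-\tilde b\|_2\,dr .
\]
In particular, solutions of \eqref{e:lin} are unique.
\end{lemma}

\begin{proof}
The difference $\zeta=\xi-\tilde\xi$ solves \eqref{e:lin} with initial value $0$ and the additional force $-P(\tilde\om(b-\tilde b))$. For divergence free $v$ we have $\iip{\A_v\zeta}{\zeta}=\iip{\zeta}{Dv\,\zeta}$. By \eqref{e:noise1},
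\[
 \sum_\alpha\|\A_{\sigma_\alpha}\zeta\|_2^2\le\sum_\alpha\|\nabla_{\sigma_\alpha}\zeta+D\sigma_\alpha^\top\zeta\|_2^2
 =2\eta\|D\zeta\|_2^2+\sum_\alpha\|D\sigma_\alpha^\top\zeta\|_2^2 .
\]
Apply It\^o's formula in the triple $H^1\subset L^2\subset H^{-1}$ \cite{KR81} to $Z=\|\zeta\|_2^2$. The term $2\eta\|D\zeta\|_2^2$ is cancelled by the Laplacian. Thus $dZ=A\,dt+Z\,d\m$ with
\[
 A\le C(1+\|Db\|_\infty)Z+2\|\tilde\om\|_\infty\|b-\tilde b\|_2\sqrt Z ,
\]
and \eqref{e:gr2} applies.
\end{proof}

\subsection{Existence without loss of regularity}
For a matrix $B$ and an antisymmetric matrix $\Om$, let $\ell(B)\Om=-(B^\top\Om+\Om B)$. If $n=2$ and $B$ is traceless, then $\ell(B)=0$.

\begin{proposition}\label{prop:lin}
Fix an admissible pair. Let $b$ be predictable and bounded in $V$ by a deterministic constant.
\begin{enumerate}[\upshape (1)]
\item Equation \eqref{e:flow} generates a flow of volume preserving $C^1$ diffeomorphisms. The process
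\begin{equation}\label{e:weber}
 \xi[b]_t:=P\big((D(g_t^{-1}))^\top u_0\circ g_t^{-1}\big)
\end{equation}
solves \eqref{e:lin} and has continuous paths in $V$. For each $x$, the matrix $\Om_t(x)=\om_t(g_t(x))$ satisfies
\begin{equation}\label{e:cauchy}
 d\Om=\ell\big(Db(g_t(x))\big)\Om\,dt+\sum_\alpha\ell\big(D\sigma_\alpha(g_t(x))\big)\Om\,dW^\alpha .
\end{equation}
\item The process $Z=\|\om\|_{\gamma,p}^p$ satisfies $dZ=A\,dt+Z\,d\m$ with
\begin{equation}\label{e:tame}
 A\le C(1+\|Db\|_\infty)Z+C\|\om\|_\infty[Db]\,Z^{1-1/p}.
\end{equation}
For $n=2$ the last term is absent.
\item If $\int_0^T\|b\|_V\,dt\le\Lambda$ almost surely, then for all $q\ge1$
\begin{equation}\label{e:mom}
 \Big\|\sup_{t\le T}\|\xi[b]_t\|_V\Big\|_{L^q(\PP)}\le Ce^{C(\Lambda+qT)} .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We use Kunita's theorem \cite[Section~4.6, Theorem~4.6.5]{Kun90}. Suppose that a predictable drift is bounded in $C^{1,\delta}$ and that $\sum\|\sigma_\alpha\|^2_{C^{1,\delta}}<\infty$, for some $\delta>0$. Then the SDE generates a flow of $C^1$ diffeomorphisms, and $Dg_t(x)$ is continuous in $(t,x)$ and solves the linearized equation.

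\emph{The weak formulation.} By \eqref{e:noise2} and It\^o's formula, $\det Dg_t=1$, and $K=(Dg_t)^{-1}$ solves
\begin{equation}\label{e:K}
 dK=-K\,Db(g)\,dt-\sum_\alpha K\,D\sigma_\alpha(g)\,dW^\alpha .
\end{equation}
Let $\varphi$ be smooth and divergence free, and put $L_v\varphi=\nabla_v\varphi-\nabla_\varphi v$. The covariation of $K$ and $\varphi(g)$ vanishes by \eqref{e:noise1}. Hence
\[
 d\big(K\varphi(g)\big)=K(\eta\Delta\varphi+L_b\varphi)(g)\,dt+\sum_\alpha K(L_{\sigma_\alpha}\varphi)(g)\,dW^\alpha .
\]
For every continuous divergence free $\psi$, the field $\xi=\xi[b]$ satisfies $\iip{\xi_t}{\psi}=\iip{u_0}{K_t\psi(g_t)}$. The fields $\Delta\varphi$ and $L_v\varphi$ are divergence free, and the second moments of $K_t(x)$ are bounded uniformly in $x$. The stochastic Fubini theorem therefore gives
\[
 d\iip{\xi}{\varphi}=\iip{\xi}{\eta\Delta\varphi+L_b\varphi}\,dt+\sum_\alpha\iip{\xi}{L_{\sigma_\alpha}\varphi}\,dW^\alpha .
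\]
For $\xi\in C^1$ we have $\iip{\xi}{L_v\varphi}=-\iip{\A_v\xi}{\varphi}$. So \eqref{e:lin} follows once continuity in $V$ is known.

The exterior derivative commutes, in the sense of distributions, with the pullback of a $C^1$ form by a $C^1$ diffeomorphism. Thus $\om_t(g_t)=K_t^\top\om_0K_t$. In particular $\om$ is continuous in $(t,x)$. Equation \eqref{e:cauchy} follows from \eqref{e:K} and the last identity in \eqref{e:noise2}.

\emph{The two-point estimate.} Fix $x\ne y$. Write $\delta f=f(g_t(x))-f(g_t(y))$, $z=g_t(x)-g_t(y)$ and $\mu=n+\gamma p$. Let $\rho_\eps=(\rho^2+\eps^2)^{1/2}$ and $F_\eps=|\delta\om|^p\rho_\eps(z)^{-\mu}$. We have $dz=\delta b\,dt+\sum\delta\sigma_\alpha\,dW^\alpha$. The coefficients in the equation for $\delta\om$ are
\[
 \ell\big(Dv(g_t(x))\big)\delta\om+\ell(\delta Dv)\Om(y),\qquad v=b,\ \sigma_\alpha .
\]
With $\rho=\rho(z)$ we have the bounds
\[
 |\delta b|\le C\|Db\|_\infty\rho,\qquad \sum|\delta\sigma_\alpha|^2\le C\rho^2,\qquad\sum|\delta D\sigma_\alpha|^2\le C\rho^{2a},
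\]
and $|\nabla^j\rho_\eps^{-\mu}|\le C\rho_\eps^{-\mu-j}$ for $j=1,2$. By It\^o's formula and Young's inequality, the drift of $F_\eps$ is bounded in absolute value by
\[
 C(1+\|Db\|_\infty)F_\eps+C|\Om(y)|^p\rho^{ap-\mu}+C\|\om\|_\infty|\delta\om|^{p-1}|\delta Db|\,\rho_\eps^{-\mu}.
\]
The $\ell^2$ norm of its noise coefficients is at most $CF_\eps+C|\Om(y)|^p\rho^{ap-\mu}$. For $n=2$ the term with $\delta Db$ does not occur.

Now integrate over $(x,y)$. The flow preserves volume, and $\rho^{ap-\mu}$ is integrable because $a>\gamma$. Add the equation for $\|\om\|_p^p=\int|\Om|^p$, whose drift and noise coefficients are bounded by $C(1+\|Db\|_\infty)\|\om\|_p^p$ and $C\|\om\|_p^p$. By H\"older's inequality, $Z_\eps=\|\om\|_p^p+\iint F_\eps$ satisfies assertion (2), with constants independent of $\eps$.

Stop when $\|\om\|_\infty$ reaches a level $L$. Up to that time the drift of $Z_\eps$ is at most a constant times $Z_\eps+L^p$, so $E\sup_{t\le T}Z_\eps$ is bounded uniformly in $\eps$. Since $Z_\eps\uparrow Z$, the paths of $Z$ are locally bounded. The above bounds with $\eps=0$ are then integrable majorants. By dominated convergence, the drift integrals and the stochastic integrals converge locally uniformly in probability as $\eps\to0$. This proves (2) and shows that $Z$ is continuous.

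The path $\om$ is continuous in $C^0$, and its $W^{\gamma,p}$ norm is continuous. By uniform convexity it is continuous in $W^{\gamma,p}$. The spatial mean $\int\xi_t=\int K_t^\top u_0$ is continuous too. This completes the proof of (1).

\emph{Moments.} Since $\|\om\|_\infty\le CZ^{1/p}$, we have $A\le C(1+\|b\|_V)Z$. By \eqref{e:K}, the drift of $|K_t(x)|^2$ obeys the same kind of bound for each $x$. Apply \eqref{e:gr1} and \eqref{e:expm} to both processes, and use Minkowski's inequality for $\int K_t^\top u_0$. This gives \eqref{e:mom}.
\end{proof}

By \eqref{e:weber}, the one-forms $g_t^*\xi_t^\flat$ and $u_0^\flat$ differ by the differential of a $C^1$ function. Hence the Kelvin Circulation Theorem of \cite{H18} holds for all the solutions constructed below.

\section{The Hamiltonian interacting particle system}\label{sec:ips}

\begin{theorem}\label{thm:ips}
For every $N$ there are a stopping time $\tau_N>0$ and a solution of the IPS on $[0,\tau_N)$ with the following properties.
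\begin{enumerate}[\upshape (1)]
\item The paths are continuous in $C^{1,\beta}$ for all $\beta<a$. Every other solution is a restriction of this one.
\item On $\{\tau_N<\infty\}$ we have $\int_0^{\tau_N}\|u^N\|_V\,dt=\infty$ for every admissible pair. In particular, $u^N$ is unbounded in $C^{1,\beta}$ for every $\beta>0$.
\item If $n=2$ then $\tau_N=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Given two solutions, average Lemma~\ref{lem:stab} over $i$. Locally in time this gives $\|u^N_t-\tilde u^N_t\|_2\le G\int_0^t\|u^N-\tilde u^N\|_2\,dr$ with a finite random variable $G$. Thus $u^N=\tilde u^N$, and then $\xi^i=\tilde\xi^i$.

\emph{Existence.} Fix an admissible pair and an integer $R>\|u_0\|_V$. The closed ball of radius $R$ in $V$ is convex and closed in $L^2$. The $L^2$ nearest point projection $\Pi_R$ onto it is therefore $1$-Lipschitz in $L^2$. Write $\xi^i[b]$ for \eqref{e:weber} with the noise $W^{\alpha,i}$. On $[0,R]$ define
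\[
 b^0=u_0,\qquad b^{m+1}=\Pi_R\Big(\frac1N\sum_i\xi^i[b^m]\Big),\qquad d_m(t)=\sup_{r\le t}\|b^{m+1}_r-b^m_r\|_2 .
\]
These drifts are adapted and continuous in $L^2$, hence predictable. By Lemma~\ref{lem:stab}, \eqref{e:expm} and \eqref{e:mom},
\[
 d_m(t)\le G_m\int_0^td_{m-1}(r)\,dr,\qquad \sup_mE[G_m^2]\le C_R .
\]
Therefore $d_m(R)\le C_R\,G_1\cdots G_m\,R^m/m!$. H\"older's inequality with $m$ equal exponents gives $E[d_m(R)^{2/m}]\le C_R\,m^{-2}$. This is summable, so $d_m(R)^{1/m}\to0$ almost surely. By the root test, $b^m$ converges almost surely in $C([0,R],L^2)$. The limit $b$ takes values in the ball, and Lemma~\ref{lem:stab} shows that $b=\Pi_R(\frac1N\sum_i\xi^i[b])$.

Hence $\xi^i=\xi^i[b]$ solves the IPS up to the positive stopping time
\begin{equation}\label{e:thetaR}
 \vartheta_R=R\wedge\inf\{t:\|u^N_t\|_V\ge R\}.
\end{equation}
By uniqueness these solutions extend each other, and $\vartheta_R$ increases strictly to a stopping time $\tau$. On $\{\tau<\infty\}$ the process $u^N$ is unbounded in $V$.

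\emph{Continuation.} Let $\mathbf Z=1+\sum_i\|\om^i\|_{\gamma,p}^p$. Both $\|\om^i\|_\infty$ and $[Du^N]$ are at most $C\mathbf Z^{1/p}$. Summing \eqref{e:tame} over $i$ and using \eqref{e:gr1}, we get
\[
 \log\mathbf Z_t\le\log\mathbf Z_0+C\int_0^t(1+h)\,dr+\m^*_t ,
\]
both for $h=\|u^N\|_V$ and for $h=\max_i\|\xi^i\|_{C^1}$. Suppose that $\tau<\infty$ and $\int_0^\tau h\,dt<\infty$. Then $\mathbf Z$ is bounded on $[0,\tau)$. By \eqref{e:uN}, the mean $\int_Mu^N$ is a local martingale whose bracket grows at rate at most $C\mathbf Z^{2/p}$, so it is bounded too. Thus $u^N$ is bounded in $V$, a contradiction.

The second choice of $h$ shows that no solution extends beyond $\tau$. In particular $\tau=:\tau_N$ does not depend on the admissible pair, and (1) follows from \eqref{e:embed}. The first choice gives (2), since $C^{1,\beta}\subset B^{1+\gamma}_{p,p}$ for $\gamma<\beta$.

\emph{The case $n=2$.} Here $\|\om^i_t\|_\infty=\|\om_0\|_\infty$ by \eqref{e:cauchy}. The logarithmic Calder\'on-Zygmund inequality \cite[Section~3]{IM08} gives $\|Du^N\|_\infty\le C(1+\log\mathbf Z)$. By the two-dimensional form of \eqref{e:tame} we may take $h=\log\mathbf Z$ above. Gronwall's lemma then bounds $\mathbf Z$ on bounded time intervals.
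\end{proof}

Proposition~\ref{prop:lin} applies to each particle up to the time $\vartheta_R$. We use this below for whichever admissible pair is under consideration.

\section{The mean field limit}\label{sec:main}

\subsection{Maximal regularity for the empirical mean}
Fix an admissible pair and $T<T^*$. Let $w=u^N-u$. Let $(\Delta_j)_{j\ge0}$ be a Littlewood-Paley decomposition on $M$, with $\Delta_0$ the low frequency block. In this subsection the $L^p$ norm of a vector field is given by $\|f\|_p^p=\sum_l\int f_l^p$. Put
\[
 \mathsf w_j=2^{j(1+\gamma)}\|\Delta_jw\|_p,\qquad S=\sum_j\mathsf w_j^p,\qquad \Psi=\sum_j4^{-j}\mathsf w_j^p .
\]
Then $S^{1/p}$ and $\Psi^{1/p}$ are equivalent to the norms of $w$ in $V$ and in $B^{1+\gamma-2/p}_{p,p}$. Define
\[
 \kappa=T\wedge\inf\Big\{t<\tau_N:\Psi_t+\int_0^tS\,dr\ge1\Big\},\qquad
 \mathsf X=\Big(\sup_{t\le\kappa}\Psi_t+\int_0^\kappa S\,dt\Big)^{1/p}.
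\]
By Theorem~\ref{thm:ips}(2) we have $\kappa<\tau_N$. Note that $\mathsf X<1$ implies $\kappa=T$.

\begin{lemma}\label{lem:key}
For all $q\ge p$ and $i\le N$,
\begin{equation}\label{e:key}
 \Big\|\sup_{t\le\kappa}\|\xi^i_t\|_V\Big\|_{L^q(\PP)}\le Ce^{CqT},\qquad
 \|\mathsf X\|_{L^q(\PP)}\le Cq\,e^{CqT}N^{-1/2}.
\end{equation}
The constant does not depend on $q$, and it depends on $T$ only through an upper bound for $\sup_{t\le T}\|u_t\|_V$. Consequently, given such a bound and $T_0>0$, there is $c>0$ such that for large $N$
\begin{equation}\label{e:tail}
 \PP(\mathsf X\ge N^{-1/4})\le\exp\big(-c(\log N)^2/T\big)\qquad\text{whenever } T_0\le T\le c\log N .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_0^\kappa\|u^N\|_V\,dt\le C(1+T)$. Apply \eqref{e:mom} with $b=u^N1_{[0,\kappa\wedge\vartheta_R]}$ and let $R\to\infty$. This gives the first bound.

By \eqref{e:uN}, $dw=(\eta\Delta w+F)\,dt+\sum_{\alpha,i}G^{\alpha,i}\,dW^{\alpha,i}$ with
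\[
 F=-P\dv(w\otimes u^N+u\otimes w),\qquad G^{\alpha,i}=-\tfrac1NP(\om^i\sigma_\alpha).
\]
Put
\[
 \mathsf f_j=2^{j(\gamma-1)}\|\Delta_jF\|_p,\qquad
 \mathsf g_j=2^{j\gamma}\Big(\sum_{\alpha,i}\|\Delta_jG^{\alpha,i}\|_p^2\Big)^{1/2},\qquad H=\sum_j\mathsf g_j^p .
\]
For $t\le\kappa$ we have $\|w\|_{\gamma,p}^p\le C\Psi\le C$. The algebra property of $W^{\gamma,p}$, Minkowski's inequality and \eqref{e:noise1} give
\begin{equation}\label{e:FG}
 \sum_j\mathsf f_j^p\le C\Psi,\qquad
 H^{2/p}\le C\sum_{\alpha,i}\|G^{\alpha,i}\|_{\gamma,p}^2\le\frac{C}{N^2}\sum_i\|\xi^i\|_V^2 .
\end{equation}

We recall the nonlinear Bernstein inequality \cite{Dan01}. Let $f$ be a component of $\Delta_jw$ with $j\ge1$. Then $f=\dv h$ with $\|h\|_p\le C2^{-j}\|f\|_p$. Integration by parts gives
\[
 \|f\|_p^p=-(p-1)\int f^{p-2}\ip{\nabla f}{h}\le C2^{-j}\Big(\int f^{p-2}|\nabla f|^2\Big)^{1/2}\|f\|_p^{p/2}.
\]
Hence $\int f^{p-2}|\nabla f|^2\ge c\,4^j\|f\|_p^p$.

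Apply It\^o's formula to the finite dimensional process $\Delta_jw$. The drift of $4^{-j}\mathsf w_j^p$ is at most
\[
 -c\,\mathsf w_j^p\,1_{j\ge1}+C\,\mathsf w_j^{p-1}\mathsf f_j+C\,\mathsf w_j^{p-2}\mathsf g_j^2 ,
\]
and its noise coefficients have $\ell^2$ norm at most $p\,2^{-j}\mathsf w_j^{p-1}\mathsf g_j$. Sum over $j$. The series converge because $w$ is continuous in $V$. Using $\mathsf w_0^p\le\Psi$, \eqref{e:FG} and the inequalities of Young and H\"older, we obtain on $[0,\kappa]$
\[
 d\Psi+cS\,dt\le C_0\Psi\,dt+CH\,dt+d\mathfrak n,\qquad d\langle\mathfrak n\rangle\le C\Psi S^{1-2/p}H^{2/p}\,dt ,
\]
with a continuous local martingale $\mathfrak n$. Let
\[
 \mathsf A=\sup_{t\le\kappa}e^{-C_0t}\Psi_t+\int_0^\kappa e^{-C_0t}S\,dt\le2,\qquad \mathsf B=\int_0^\kappa H\,dt .
\]
The bracket of $\int_0^\kappa e^{-C_0t}d\mathfrak n$ is at most $C\mathsf A^{2-2/p}\mathsf B^{2/p}$. For $r=q/p\ge1$, the Burkholder-Davis-Gundy inequality, whose constant is at most $Cr$, gives
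\[
 \|\mathsf A\|_{L^r(\PP)}\le C\|\mathsf B\|_{L^r(\PP)}+Cr\,\|\mathsf A\|_{L^r(\PP)}^{1-1/p}\|\mathsf B\|_{L^r(\PP)}^{1/p}.
\]
Thus $\|\mathsf A\|_{L^r(\PP)}\le Cr^p\|\mathsf B\|_{L^r(\PP)}$. By \eqref{e:FG} and the first bound in \eqref{e:key},
\[
 \|\mathsf B^{1/p}\|_{L^q(\PP)}\le CT^{1/p}e^{CqT}N^{-1/2}.
\]
Since $\mathsf X^p\le e^{C_0T}\mathsf A$, the second bound in \eqref{e:key} follows.

For \eqref{e:tail}, take $q=\log N/(16CT)$ with $C$ from \eqref{e:key}. Then $q\ge p$ if $T\le c\log N$. For $T\ge T_0$ and large $N$ we have $Cqe^{CqT}\le N^{1/8}$. Markov's inequality bounds the probability by $N^{-q/8}$.
\end{proof}

\subsection{The main theorem}
For $T<T^*$ let $\bar\xi^i=\xi^i[u]$, and let $\bar g^i$ be the corresponding flow. The pairs $(\bar g^i,\bar\xi^i)$ are independent and identically distributed. To compare flows we lift them to $\R^n$.

\begin{theorem}\label{thm:main}
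Let $n\ge2$, $0<\beta<a$ and $T>0$.
\begin{enumerate}[\upshape (1)]
\item The mean field equation has a solution on $[0,T]$ if and only if $T<T^*$. In this case the solution is unique, it equals $\xi[u]$, and its expectation is the solution $u$ of \eqref{e:nse}.
\item Let $T<T^*$. There are $c>0$ and events $\G_N\subset\{\tau_N>T\}$, with $\PP(\G_N)\ge1-e^{-c(\log N)^2}$ for large $N$, such that for all $q<\infty$ and $i\le N$
\[
 \Big\|1_{\G_N}\sup_{t\le T}\Big(\|u^N_t-u_t\|_{C^{1,\beta}}+\|\xi^i_t-\bar\xi^i_t\|_2+\|g^i_t-\bar g^i_t\|_2\Big)\Big\|_{L^q(\PP)}\le\frac{C_{q,T}}{\sqrt N}.
\]
Moreover, $\xi^i\to\bar\xi^i$ in probability in $C([0,T],C^{1,\beta})$ for each $i$.
\item Let $T<T^*$. Then $1_{\G_N}\sqrt N(u^N-u)$ converges in law in $L^2([0,T],H^1)$. The limit is the centered Gaussian with the covariance of $z^1$, where
\begin{equation}\label{e:clt}
 dz^i=\big(\eta\Delta z^i-P(\nabla_uz^i+\nabla_{z^i}u)\big)\,dt-\sum_\alpha P(\bar\om^i\sigma_\alpha)\,dW^{\alpha,i},\qquad z^i_0=0 .
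\end{equation}
This Gaussian is non-zero unless $u_0$ is constant.
\item Let $T\ge T^*$. Then $\PP(\tau_N>T,\ \sup_{t\le T}\|u^N_t\|_\infty\le L)\to0$ for every $L$.
\end{enumerate}
\end{theorem}

Thus the mean field limit exists in these topologies on $[0,T]$ exactly when the Navier-Stokes solution is regular on $[0,T]$.

\begin{proof}
Choose an admissible pair with $\beta\le\gamma-(n+2)/p$.

Ad (1). Once Proposition~\ref{prop:lin} is available, we can argue as in \cite[Theorem~3.4]{H18}. Let $\xi$ be a solution. Then $E\xi\in C([0,T],C^1)$, and taking expectations in \eqref{e:lin} shows that $E\xi$ solves \eqref{e:nse}. Hence $T<T^*$ and $E\xi=u$, and Lemma~\ref{lem:stab} gives $\xi=\xi[u]$.

Conversely, let $T<T^*$. By \eqref{e:mom}, $\xi[u]$ has the required integrability. Both $E\xi[u]$ and $u$ solve $\partial_tv=\eta\Delta v-\A_uv$ with initial value $u_0$. Their difference $v$ satisfies $\frac{d}{dt}\|v\|_2^2\le2\|Du\|_\infty\|v\|_2^2$, so it vanishes.

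Ad (2). Let $\G_N=\{\kappa=T\}$. The bound on its probability is \eqref{e:tail}. The bound on $u^N-u$ follows from \eqref{e:key} and \eqref{e:embed}. On $[0,\kappa]$ we have $\|Du^N\|_\infty\le C$. Lemma~\ref{lem:stab} gives
\begin{equation}\label{e:xixi}
 \sup_{t\le\kappa}\|\xi^i_t-\bar\xi^i_t\|_2\le C_Te^{\m_T^*}\sup_{t\le T}\|\bar\om^i_t\|_\infty\,\mathsf X .
\end{equation}
Now use H\"older's inequality with \eqref{e:expm}, \eqref{e:mom} and \eqref{e:key}.

For fixed $x$, the process $Z=|g^i_t(x)-\bar g^i_t(x)|^2$ satisfies $dZ=A\,dt+Z\,d\m$ with $A\le CZ+2\|w\|_\infty\sqrt Z$. By \eqref{e:gr2}, $\sup_{t\le\kappa}\sqrt{Z_t}\le C_Te^{\m_T^*}\mathsf X$. The bound on the flows follows by H\"older's and Minkowski's inequalities.

Finally, interpolate between \eqref{e:xixi} and the bounds \eqref{e:mom} and \eqref{e:key} in $V\subset C^{1,\gamma-n/p}$. Since $\beta<\gamma-n/p$, this gives
\begin{equation}\label{e:interp}
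 E\sup_{t\le\kappa}\|\xi^i_t-\bar\xi^i_t\|_{C^{1,\beta}}^2\longrightarrow0\qquad\text{uniformly in } i .
\end{equation}

Ad (3). Equation \eqref{e:clt} is linear and parabolic, with additive noise. Its solutions $z^i$ are independent, identically distributed, centered and square integrable in the Hilbert space $L^2([0,T],H^1)$. By the central limit theorem in Hilbert space, $N^{-1/2}\sum_{i\le N}z^i$ converges in law to the stated Gaussian.

The difference $y=\sqrt N\,w-N^{-1/2}\sum_{i\le N}z^i$ solves the same linear equation with the force $-\sqrt N\,P\dv(w\otimes w)$ and the noise $-N^{-1/2}\sum P((\om^i-\bar\om^i)\sigma_\alpha)\,dW^{\alpha,i}$. The energy estimate gives
\[
 E\int_0^\kappa\|y\|_{H^1}^2\,dt\le C_TN\,E\int_0^\kappa\|w\|_4^4\,dt+\frac{C_T}N\sum_iE\int_0^\kappa\|\om^i-\bar\om^i\|_2^2\,dt .
\]
The first term is $O(1/N)$ by \eqref{e:key}. The second tends to zero by \eqref{e:interp}. Since $\PP(\G_N)\to1$, the convergence follows.

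If $z^1=0$, the martingale part of \eqref{e:clt} vanishes. In particular $P(\bar\om^1e_j)=\partial_j\bar\xi^1=0$ for all $j$, so $u_0$ is constant.

Ad (4). Choose $T'<T^*$ with $\|u_{T'}\|_\infty>L+1$ and apply (2) on $[0,T']$.
\end{proof}

\subsection{The Sobolev phase space}
In \cite{H18} one number $s$ serves both as the noise exponent and as the Sobolev index of the phase space. A strong solution is required to be continuous in $H^s$. For $n\ge3$, only constant data have such solutions. A change of phase space, as in Definition~\ref{def:sol}, is therefore necessary.

\begin{proposition}\label{prop:Hs}
Let $n\ge3$, $s>1+n/2$ and $\theta_k=|k|^{-s}$. Let $\varrho$ be a stopping time with $\PP(\varrho>0)>0$. Suppose that $b$ and a solution $\xi$ of \eqref{e:lin} are continuous in $H^s$ on $[0,\varrho]$. Then $u_0$ is constant.
\end{proposition}

\begin{proof}
By further stopping we may assume that $\varrho$, $\|b\|_{H^s}$ and $\|\xi\|_{H^s}$ are bounded. Then $\A_b\xi$ is bounded in $H^{s-1}$. Let $\Pi$ be the projection onto frequencies of length in $[m,4m]$. It\^o's formula for $\|\Pi\xi\|_2^2$ gives
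\[
 E\int_0^\varrho\sum_\alpha\|\Pi P(\om\sigma_\alpha)\|_2^2\,dt\le Cm^{2-2s}.
\]
Fix a frequency $l\ne0$ and let $m$ be large. Pass from sines and cosines to exponentials, and keep only the contribution of the Fourier coefficient $\hat\om(l)$. The integrand is then at least
\[
 \frac{\nu^2}{2}\sum_{2m\le|k|\le3m}|k|^{-2s}\,|P_{k+l}\,\hat\om(l)\,P_k|^2 .
\]
For antisymmetric $\Om$ we have $|P_k\Om P_k|^2=|\Om|^2-2|\Om\hat k|^2$. By \eqref{e:shell}, its average over a shell is $(1-2/n)|\Om|^2$. Also $|P_{k+l}-P_k|\le C|l|/m$. So the sum is at least $c\,m^{n-2s}|\hat\om(l)|^2$. Hence $E\int_0^\varrho|\hat\om_t(l)|^2dt\le Cm^{2-n}\to0$. By continuity, $\hat\om_0(l)=0$ for every $l$.
\end{proof}

\section{Energy growth and the time of validity}\label{sec:energy}

Consider the energy functional
\[
 \En_T(v)=\sup_{t\le T}\Big(\|v_t\|_2^2+2\eta\int_0^t\|Dv_r\|_2^2\,dr\Big).
\]
Every Leray-Hopf solution of \eqref{e:nse} satisfies $\En_T(u)\le\|u_0\|_2^2$ for all $T$. We show that the empirical mean violates every bound of this kind after a logarithmic time. Put
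\[
 \lambda=\Big(1-\frac2n\Big)^2\nu^2\sum_{k\in\Z^n_+}\theta_k^2|k|^2 .
\]
Then $\lambda>0$ if $n\ge3$ and $\theta\not\equiv0$.

\subsection{Stretching by the noise}

\begin{lemma}\label{lem:lyap}
For every $x\in M$ and every antisymmetric $\Om$ with $|\Om|=1$,
\[
 \chi(\Om):=\sum_\alpha\Big(\tfrac12|\ell(D\sigma_\alpha(x))\Om|^2-\ip{\Om}{\ell(D\sigma_\alpha(x))\Om}^2\Big)\ge\lambda .
\]
\end{lemma}

\begin{proof}
Fix $k$, and put $y=\Om\hat k$ and $\Om'=P_k\Om P_k$. Then $y\perp k$ and $|\Om'|^2=1-2|y|^2$. For $\ee\perp k$,
\[
 \ell(\ee\hat k^\top)\Om=\hat k(\Om'\ee)^\top-(\Om'\ee)\hat k^\top .
\]
This matrix has squared norm $2|\Om'\ee|^2$, and its product with $\Om$ is $-2\ip{\Om'\ee}{y}$. Sum over $\ee$ and over the sine and cosine modes. The contribution of $k$ to $\chi(\Om)$ is
\[
 \nu^2\theta_k^2|k|^2\big(|\Om'|^2-4|\Om'y|^2\big).
\]
The non-zero singular values of an antisymmetric matrix occur in pairs, so $|\Om'y|^2\le\frac12|\Om'|^2|y|^2$. The bracket is therefore at least $(1-2|y|^2)^2$. By \eqref{e:shell}, the average of $|y|^2$ over a shell is $1/n$. Jensen's inequality completes the proof.
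\end{proof}

\subsection{Exit from the energy class}
The next theorem makes no assumption on the Navier-Stokes solution.

\begin{theorem}\label{thm:energy}
Let $n\ge3$, $\theta\not\equiv0$, and let $u_0$ be non-constant. For $\eps>0$ put $T_N=\frac{1+\eps}{2\lambda}\log N$. Then there is $c>0$ such that, for large $N$,
\[
 \PP\big(\tau_N>T_N\ \text{ and }\ \En_{T_N}(u^N)\le c\log N\big)\le N^{-c}.
\]
\end{theorem}

\begin{proof}
Let $T=T_N$ and $L=c_1\log N$, with $c_1>0$ to be chosen. Take $N$ so large that $T\ge1$ and $L>\|u_0\|_2^2$. Let $\varsigma=T\wedge\vartheta_R\wedge\inf\{t:\En_t(u^N)>L\}$, so that $\En_\varsigma(u^N)\le L$. The constants below do not depend on $R$ or $c_1$.

It\^o's formula for $\|u^N\|_2^2$ and \eqref{e:uN} give
\[
 E\int_0^\varsigma\frac1{N^2}\sum_{\alpha,i}\|P(\om^i\sigma_\alpha)\|_2^2\,dt
 =E\Big[\|u^N_\varsigma\|_2^2+2\eta\int_0^\varsigma\|Du^N\|_2^2\,dt\Big]-\|u_0\|_2^2\le L .
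\]
The constant noise fields alone contribute $\nu^2\|D\xi^i\|_2^2=\frac{\nu^2}2\|\om^i\|_2^2$ to the sum over $\alpha$. Hence
\begin{equation}\label{e:upper}
 E\int_0^\varsigma\frac1N\sum_i\|\om^i\|_2^2\,dt\le\frac{2NL}{\nu^2}.
\end{equation}

For a lower bound, let $O=\{x:|\om_0(x)|\ge\frac12\|\om_0\|_\infty\}$. This set has positive volume $|O|$. For $x\in O$ the matrix $\Om^i_t(x)$ never vanishes. With $\hat\Om=\Om^i/|\Om^i|$, equation \eqref{e:cauchy} gives
\[
 d\log|\Om^i|=\Big(\chi(\hat\Om)+\ip{\hat\Om}{\ell(Du^N(g^i))\hat\Om}\Big)dt+\sum_\alpha\ip{\hat\Om}{\ell(D\sigma_\alpha(g^i))\hat\Om}\,dW^{\alpha,i}.
\]
Let $Y_t=\frac1{N|O|}\sum_i\int_O\log|\Om^i_t|\,dx$. Since the flows preserve volume, for $t\le\varsigma$
\[
 \int_0^t\!\!\int_O|Du^N(g^i)|\,dx\,dr\le\int_0^t\|Du^N\|_2\,dr\le\sqrt{LT/2\eta}.
\]
Lemma~\ref{lem:lyap} now yields
\[
 Y_t\ge Y_0+\lambda t-C\sqrt{LT}+\m_t,\qquad t\le\varsigma .
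\]
Different particles have independent noises, so $\langle\m\rangle_\varsigma\le CT/N$ and $\PP(\m^*_\varsigma>1)\le CT/N$. By Jensen's inequality, $\frac1N\sum_i\|\om^i_t\|_2^2\ge|O|e^{2Y_t}$. On the event $\{\varsigma=T,\ \m^*_\varsigma\le1\}$, the integral in \eqref{e:upper} is therefore at least $C^{-1}\exp(2\lambda T-C\sqrt{LT})$. By Markov's inequality,
\[
 \PP(\varsigma=T)\le\frac{CT}N+CNL\,e^{-2\lambda T+C\sqrt{LT}}\le\frac{CT}N+CL\,N^{-\eps+C_\eps\sqrt{c_1}} .
\]
Choose $c_1$ with $C_\eps\sqrt{c_1}\le\eps/2$ and let $R\to\infty$. The claim follows for any $c<\min(c_1,\eps/2,1)$.
\end{proof}

For $0<\beta<a$ and $\delta>0$ define the \emph{time of validity}
\[
 \Theta_N=\tau_N\wedge T^*\wedge\inf\{t:\|u^N_t-u_t\|_{C^{1,\beta}}\ge\delta\}.
\]

\begin{corollary}\label{cor:horizon}
In the situation of Theorem~\ref{thm:energy}, suppose that $T^*=\infty$ and that $u$ is bounded. (For $n=3$ the first condition implies the second.) There is $c>0$ such that, for every $\eps>0$ and all sufficiently small $\delta>0$,
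\[
 \PP\Big(c\log N\le\Theta_N\le\frac{1+\eps}{2\lambda}\log N\Big)\longrightarrow1 .
\]
The same holds if $C^{1,\beta}$ is replaced by $H^1$ in the definition of $\Theta_N$.
\end{corollary}

\begin{proof}
Choose an admissible pair with $\beta\le\gamma-(n+2)/p$. Since $\sup_t\|u_t\|_V<\infty$, we may use \eqref{e:tail} with $T=c\log N$. This gives the lower bound for both norms. If $\Theta_N>T_N$, then for both norms
\[
 \En_{T_N}(u^N)\le2\En_{T_N}(u)+2\En_{T_N}(u^N-u)\le2\|u_0\|_2^2+C\delta^2(1+T_N).
\]
For small $\delta$ and large $N$, this is below the threshold of Theorem~\ref{thm:energy}.
\end{proof}

\begin{remark}\label{rem:2d}
The restriction to $n\ge3$ is essential. For $n=2$ we have $\sum_\alpha\|\om^i\sigma_\alpha\|_2^2=2\eta\|\om_0\|_2^2$ at all times. As in \cite[Section~4]{IM08}, $w=u^N-u$ satisfies
\[
 d\|w\|_2^2+2\eta\|Dw\|_2^2\,dt\le\big(2\|Du\|_\infty\|w\|_2^2+C/N\big)\,dt+d\mathfrak n,\qquad d\langle\mathfrak n\rangle\le CN^{-1}\|w\|_2^2\,dt .
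\]
Since $\int_0^\infty\|Du\|_\infty\,dt<\infty$, the Gronwall and Burkholder-Davis-Gundy inequalities give $E\,\En_T(w)\le CT/N$ for all $T$. In two dimensions the approximation thus holds in the energy class for all times $T=o(N)$.
\end{remark}

\subsection{The probability of early failure}
For $n\ge3$ a single particle can spoil the empirical mean. It only has to stretch its vorticity by a power of $N$. This determines the order of the exceptional probability in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:prob}
Let $n\ge3$ and let $u_0$ be non-constant. Assume that $\theta_k>0$ for $|k|^2\in\{1,2\}$, as is the case in \cite{H18}. For every $0<T<T^*$, $0<\beta<a$ and $\delta>0$ there are $c,C>0$ such that, for large $N$,
\[
 e^{-C(\log N)^2}\le\PP(\Theta_N\le T)\le e^{-c(\log N)^2}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{e:tail}. For the lower bound we choose an admissible pair with $\gamma<\beta$. Constants may now depend on $T$ and $\delta$. By Theorem~\ref{thm:ips}(2), $\Theta_N\wedge T<\tau_N$. The drift $b=u^N1_{[0,\Theta_N\wedge T]}$ is bounded in $V$ uniformly in $N$. We work with the processes $\xi^i[b]$, which agree with the particles up to the time $\Theta_N\wedge T$.

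After renumbering the coordinates, there is $x_0$ with $y_0:=\om_0(x_0)_{12}\ne0$. Let $y_t=\Om^1_t(x_0)_{12}$. Let $F_t$ be the traceless matrix with $(\ell(B)\Om^1_t(x_0))_{12}=\ip{F_t}{B}$ for all traceless $B$. The choice $B=\operatorname{diag}(-1,0,1,0,\dots,0)$ shows that $|F_t|\ge|y_t|/\sqrt2$. By \eqref{e:cauchy},
\[
 dy=\ip{F}{Db}\,dt+\sum_\alpha\ip{F}{D\sigma_\alpha}\,dW^{\alpha,1},
\]
where the derivatives are evaluated at $g^1_t(x_0)$. Furthermore,
\[
 \sum_\alpha\ip{F}{D\sigma_\alpha}^2=\nu^2\sum_{k\in\Z^n_+}\theta_k^2|P_kFk|^2\ge c|F|^2 .
\]
Indeed, if the sum vanishes then all $e_j$ and $e_j+e_l$ are eigenvectors of $F$. Then $F$ is a traceless multiple of $I$, hence zero.

Let $\varrho$ be the minimum of $T$ and the exit time of $y/y_0$ from $(\frac12,N^2)$. For $q>1$ put
\[
 \mathcal M_t=\Big(\frac{y_t}{y_0}\Big)^q\exp\Big(-\int_0^th\,dr\Big),\qquad
 h=q\,\frac{\ip{F}{Db}}{y}+\frac{q(q-1)}2\sum_\alpha\frac{\ip{F}{D\sigma_\alpha}^2}{y^2}.
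\]
Since $Db$ is bounded, the last two bounds on $F$ give $h\ge c_0q^2$ on $[0,\varrho]$ for all large $q$. By It\^o's formula, $\mathcal M_{t\wedge\varrho}$ is a stochastic integral with respect to the $W^{\alpha,1}$. It is positive and bounded by $N^{2q}$. Hence $\QQ=\mathcal M_\varrho\,\PP$ is a probability measure equivalent to $\PP$.

Take $q=3\log N/(c_0T)$. For large $N$,
\[
 \QQ(\varrho=T)\le N^{2q}e^{-c_0q^2T}=N^{-q}\le\tfrac14,\qquad \QQ(y_\varrho/y_0=\tfrac12)\le2^{-q}\le\tfrac14 .
\]
Therefore $\QQ(y_\varrho=N^2y_0)\ge\frac12$.

By Girsanov's theorem, the $W^{\alpha,j}$ with $j\ge2$ remain independent Brownian motions under $\QQ$. So \eqref{e:mom} holds under $\QQ$ for $\xi^j[b]$, $j\ge2$, with the same constants. With $\QQ$-probability at least $\frac34$ we thus have $\frac1N\sum_{j\ge2}\sup_{t\le T}\|\om^j_t\|_\infty\le C$.

Suppose that both events occur and that $\Theta_N>T$. Then the vorticity of $u^N_\varrho$ at the point $g^1_\varrho(x_0)$ has norm at least $N|y_0|-C$. For large $N$ this contradicts $\|u^N_\varrho-u_\varrho\|_{C^{1,\beta}}<\delta$. Hence $\QQ(\Theta_N\le T)\ge\frac14$, and
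\[
 \PP(\Theta_N\le T)\ge\tfrac14N^{-2q}=\tfrac14\exp\big(-6(\log N)^2/(c_0T)\big).\qedhere
\]
\end{proof}

\section{Comparison with other approaches}\label{sec:comp}

\subsection{Comparison with Hochgerner \cite{H18}}
The model, its Hamiltonian structure, its It\^o form and the identification of the mean with a Navier-Stokes solution are due to \cite{H18}. Theorem~\ref{thm:main}(1) turns Theorem~3.4 of that paper into an existence and uniqueness statement with the exact lifespan. Theorem~\ref{thm:main}(2) proves the three convergence properties postulated in \cite[Section~3.1]{H18}, in H\"older topologies. By Proposition~\ref{prop:Hs} they cannot hold in $H^s$ for $n\ge3$. It is observed in \cite[Section~5]{H18} that the energy of the empirical mean need not dissipate. Theorem~\ref{thm:energy} is a quantitative form of this observation.

\subsection{Comparison with Iyer and Mattingly \cite{IM08}}
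For $\theta\equiv0$ the IPS is the Monte Carlo version of the Constantin-Iyer formula \cite{CI08} that was introduced in \cite{IM08}. Global existence for $n=2$ is proved there, and our proof of Theorem~\ref{thm:ips}(3) follows the same lines. Theorem~4.1 of \cite{IM08} gives $L^2$ convergence, at rate $N^{-1/2}$, under an almost sure bound on the particles. In three dimensions that bound is verified there only for short times. Theorem~\ref{thm:main} removes this condition, reaches $T^*$ and controls the Lipschitz norm. It thus improves on \cite{IM08} also for constant noise.

The long time defect found in \cite{IM08} is a residual energy of order $1/N$. Resetting procedures are studied in \cite{NS17} and, for the Burgers equation, in \cite{IN11}. The defect in Theorem~\ref{thm:energy} does not become small as $N\to\infty$. It is caused by the line stretching terms of the noise, which vanish for $\theta\equiv0$.

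\subsection{Comparison with Drivas, Holm and Leahy \cite{DH20,DHL20}}
The mean field equation is an instance of Lagrangian averaged stochastic advection by Lie transport. Its well-posedness in Sobolev spaces is proved in \cite{DHL20} for sufficiently regular noise: locally in time, and globally for $n=2$ or for large noise. The representation \eqref{e:weber} is the stochastic Weber formula of \cite{CI08,FL19,DH20}. For $N=1$ the IPS is the stochastic Euler equation of \cite{CFH19,FL19}. Here the noise is only of class $C^{1,a}$, and the estimates have to be uniform in $N$.

\subsection{Origin of the tools}
Comparing the particles with independent copies driven by the same noise is the classical coupling method, see \cite{Szn91}. The transfer of regularity, with high probability, from a deterministic limit to an approximating stochastic equation appears in \cite{FL21} for a different scaling limit. Stochastic maximal regularity in real interpolation spaces is known, see \cite{BH09}. We gave a direct argument in order to track the dependence on $q$. Lemma~\ref{lem:lyap} is a lattice analogue of the computation of Lyapunov exponents for isotropic Brownian flows \cite{LJ85,BH86}. The resulting growth of $\om^i$ is the mechanism of the Kazantsev dynamo \cite{Kaz68}.

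\section{Conclusions}\label{sec:conc}

The Hamiltonian particle system of \cite{H18} does yield the Navier-Stokes equation, and the range of this derivation can be described precisely.
\begin{itemize}
\item The mean field equation is solvable, and the particles converge to it, exactly on the intervals $[0,T]$ with $T<T^*$.
\item The rate $N^{-1/2}$ is optimal for all non-constant data.
\item For $n\ge3$ and the noise of \cite{H18}, the approximation fails on a fixed interval with a probability whose logarithm has order $-(\log N)^2$.
\item In the same situation, a bounded global flow is followed for a time of order $\log N$. After that the particles have blown up, or their empirical mean is far from every Leray-Hopf solution in the energy class.
\end{itemize}
Two questions remain open. For $n\ge3$ we do not know whether the particle system actually blows up with positive probability. So the almost sure existence on a fixed interval, which is assumed in \cite{H18}, is proved here for $n=2$, and for $n\ge3$ only outside an event of probability at most $e^{-c(\log N)^2}$. Moreover, the two constants in Corollary~\ref{cor:horizon} are not shown to agree, and we do not know whether $\Theta_N/\log N$ converges.

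\end{document}
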